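# An elementary proof that a uniformly Λ-tangential orbit characterizes the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ninh Van Thu, Nguyen Thi Kim Son and Nguyen Quang Dieu proved that a smooth pseudoconvex domain, possibly unbounded, is biholomorphic to the ball if an automorphism orbit converges uniformly Λ-tangentially to a strongly $h$-extendible boundary point. We give a short proof of a more general statement. Beyond calculus, it uses only basic properties of plurisubharmonic functions, the Schwarz lemma and Montel's theorem. We also show that the uniformity condition cannot be deleted, and that the companion theorem for Levi corank one needs an additional hypothesis.

## 1. Introduction

### The theorem

Put $N=n+1$ and write $Z=(z,w)\in\mathbb C^n\times\mathbb C$. Let $B_r=\{|Z|<r\}$ and $\mathbb B=B_1$. Fix positive integers $m_1,\dots,m_n$ and set
$$
\sigma(z)=\sum_{k=1}^n|z_k|^{2m_k},\qquad
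D_t(z,w)=\big(t^{1/(2m_1)}z_1,\dots,t^{1/(2m_n)}z_n,\;tw\big).
$$

Throughout, $\Omega\subset\mathbb C^N$ is a domain, not necessarily bounded, and $\xi_0\in\partial\Omega$. We assume that, in local holomorphic coordinates centred at $\xi_0$, the domain is $\{\rho<0\}$, where
$$
\rho=\operatorname{Re}w+P(z)+Q(z,w),\qquad Q=o\big(|w|+\sigma(z)\big). \tag{1}
$$
Here $Q$ is $C^\infty$, and $P$ is a real polynomial with $P\circ D_t=tP$ for $t>0$.

We are also given $a\in\Omega$ and $\varphi_j\in\operatorname{Aut}(\Omega)$ such that
$$
\eta_j:=\varphi_j(a)=(\alpha_j,\beta_j)\longrightarrow \xi_0 .
$$
Put $d_j=\operatorname{dist}(\eta_j,\partial\Omega)$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $j$.

**Theorem 1** ([NSD, Theorem 1.1]). *Suppose that $P-c\sigma$ is plurisubharmonic for some $c>0$, and that*

- (a) $|\operatorname{Im}\beta_j|\lesssim d_j$;
- (b) $d_j=o(|\alpha_{jk}|^{2m_k})$ *for* $1\le k\le n$;
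- (c) $|\alpha_{j1}|^{2m_1}\approx\dots\approx|\alpha_{jn}|^{2m_n}$.

*Then $\Omega$ is biholomorphic to $\mathbb B$.*

In [NSD], $\Omega$ is smooth and pseudoconvex, with Catlin multitype $(2m_1,\dots,2m_n,1)$ at $\xi_0$. The hypotheses there are defined in coordinates of the form (1), with $|Q|\lesssim(|w|+\sigma)^\gamma$ for some $\gamma>1$. The condition on $P$ is the definition of *strongly $h$-extendible*, and (a)–(c) define *uniformly Λ-tangential convergence*. So Theorem 1 contains their theorem at full strength.

### Previous work

For a strongly pseudoconvex point $\xi_0$, no condition on the approach is needed. This is the Wong–Rosay theorem [W, Ro]. Pinchuk [P] proved it by scaling, and Efimov [E] extended it to unbounded domains.

The proof of Theorem 1 in [NSD] first puts $\rho$ into a refined normal form, following Yu [Y, Lemmas 4.10–4.11]. It then scales by $n$ different orbit-dependent radii and controls the Taylor coefficients with three lemmas of weighted estimates. To pass to the limit, it quotes three further results:

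- a normality theorem for maps into scaled domains [ND, Proposition 4.3];
- the tautness of $\Omega$ [DN, Proposition 2.2];
- a theorem on limits of biholomorphisms [DN, Proposition 2.1].

Later, Ninh [N] used the same normal form and scaling to show, for bounded $\Omega$, that a localized squeezing function tends to $1$ along sequences satisfying (a)–(c). I know of no other approach to Theorem 1.

### What is new

The main contribution is a self-contained proof that needs neither Yu's normal form, nor the three lemmas, nor the three quoted results. It does not quote the Wong–Rosay theorem either. There are three simplifications.

1. We dilate by the weighted size of $\eta_j$, rather than by its distance to the boundary. The orbit then tends to a strongly pseudoconvex point, where a second-order Taylor expansion suffices.
2. One mean value inequality, for two explicit functions, gives all the localization that an unbounded domain requires.
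3. The Schwarz lemma keeps the inverse scaling maps inside compact subsets of $\Omega$. The forward and backward limits are then automatically inverse to each other.

The proof gives the following more general result, which does not assume pseudoconvexity, finite type or $h$-extendibility. Put
$$
t_j=|\beta_j|+\sigma(\alpha_j),\qquad p_j=D_{t_j}^{-1}(\eta_j).
$$
Then $t_j\to0^+$, and the points $p_j$ lie in the compact set $\{|w|+\sigma(z)=1\}$.

**Theorem 2.** *Suppose that $(p_j)$ has a cluster point $p=(z^0,w^0)$ such that $\operatorname{Re}w^0+P(z^0)=0$ and the complex Hessian of $P$ at $z^0$ is positive definite. Then $\Omega$ is biholomorphic to $\mathbb B$.*

Section 2 proves Theorems 1 and 2. Section 3, which is not needed for them, treats the corank one statement [NSD, Theorem 1.2] and the role of condition (c).

**Sources of ideas.** The framework is Pinchuk's scaling method. For generalized ellipsoids, Ninh, Huong and Dieu [NHD] move a tangential sequence to a strongly pseudoconvex point by explicit automorphisms; our first dilation plays the same role. Lemma 3 is a version of the attraction property of analytic discs, usually proved with peak and antipeak functions (Berteloot [B], Gaussier [G]). Placing an image between two nearly equal balls is the idea behind the squeezing function [DGZ].

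## 2. The proof

### Theorem 2 implies Theorem 1

Let $(z^0,w^0)$ be any cluster point of $(p_j)$. By (b), $|\rho(\eta_j)|\lesssim d_j=o(t_j)$. Evaluating (1) at $\eta_j$, dividing by $t_j$ and passing to the limit gives $\operatorname{Re}w^0+P(z^0)=0$. By (a), $\operatorname{Im}w^0=0$. Hence $z^0\ne0$, since otherwise $w^0=0$ too, contradicting $|w^0|+\sigma(z^0)=1$.

Condition (c) is invariant under $D_t$, so every coordinate of $z^0$ is nonzero. The complex Hessian of $P$ at $z^0$ is therefore at least
$$
c\operatorname{diag}\big(m_k^2|z^0_k|^{2m_k-2}\big)>0,
$$
and Theorem 2 applies. ∎

We now prove Theorem 2. Passing to a subsequence, assume that $p_j\to p$.

### Step 1. Charts centred at the orbit points

We construct constants $\delta,\kappa>0$ with $\kappa\delta\le\frac12$, positive numbers $\varepsilon_j\to0$, and, for large $j$, injective holomorphic maps $\psi_j$ from a neighbourhood of $\overline B_\delta$ into $\mathbb C^N$. They will satisfy $\psi_j(0)=\eta_j$ and, for $|Z|\le\delta$,
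$$
\psi_j(Z)\in\Omega\iff |Z|^2+E_j(Z)<\ell_j(Z), \tag{2}
$$
where
$$
\ell_j(Z)=\varepsilon_j+2\operatorname{Re}w,\qquad |E_j(Z)|\le\kappa|Z|^3 .
$$

First, as $t\to0^+$,
$$
t^{-1}\rho\circ D_t\longrightarrow \operatorname{Re}w+P(z)\quad\text{in $C^3$ on compact sets.} \tag{3}
$$
To see this, let $M=2\max m_k$ and write $Q=Q_0+Q_1$, where $Q_0$ is the Taylor polynomial of degree $M$ at $0$. The derivatives of $Q_1$ of order $i\le3$ are $O(|Z|^{M+1-i})$, and $\|D_t\|\le t^{1/M}$ for $t\le 1$. Hence $t^{-1}Q_1\circ D_t=O(t^{1/M})$ in $C^3$ on compact sets. By (1), $t^{-1}Q\circ D_t\to0$ locally uniformly, so the same holds for $t^{-1}Q_0\circ D_t$. These are polynomials of bounded degree, so they tend to $0$ in $C^3$ as well. This proves (3).

Thus the defining functions $u_j=\exp(t_j^{-1}\rho\circ D_{t_j})-1$ converge in $C^3$ near $p$ to $u=\exp(\operatorname{Re}w+P)-1$. We have $u(p)=0$ and $du(p)\neq0$. The complex Hessian of $u$ at $p$ is the positive definite form
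$$
X\longmapsto\sum_{k,l\le n}P_{z_k\bar z_l}(z^0)X_k\overline{X_l}
+\Big|\tfrac12X_N+\sum_{k\le n}P_{z_k}(z^0)X_k\Big|^2 .
$$
Taylor's formula at $p_j$ reads
$$
u_j(p_j+X)=u_j(p_j)-2\operatorname{Re}\big(L_j(X)+q_j(X)\big)+H_j(X)+O(|X|^3),
$$
with $L_j$ complex linear, $q_j$ holomorphic quadratic and $H_j$ Hermitian. These forms converge, with $\lim L_j\ne0$ and $\lim H_j>0$.

For each large $j$, choose an $H_j$-orthonormal basis $e_1,\dots,e_N$ with $e_1,\dots,e_n\in\ker L_j$ and $\lambda_j:=L_j(e_N)>0$. Substitute
$$
X=\lambda_j(z_1e_1+\dots+z_ne_n+we_N).
$$
The number $\lambda_j$ is the norm of $L_j$ with respect to $H_j$, so it has a positive limit. Hence these substitutions and their inverses are uniformly bounded. We obtain
$$
\lambda_j^{-2}u_j=-\varepsilon_j-2\operatorname{Re}\big(w+\tilde q_j(Z)\big)+|Z|^2+O(|Z|^3).
$$
Here the $\tilde q_j$ are holomorphic quadratic forms with bounded coefficients. The number $\varepsilon_j=-\lambda_j^{-2}u_j(p_j)$ is positive because $\eta_j\in\Omega$, and it tends to $0$ because $u(p)=0$.

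Finally, take $(z,w+\tilde q_j(Z))$ as new coordinates. This change has the form $Z+O(|Z|^2)$. By the inverse function theorem, it has an inverse of the same form on a ball independent of $j$. It alters $|Z|^2$ by $O(|Z|^3)$. Let $\psi_j$ be the map from these final coordinates back to the original ones. Then (2) holds for a suitable $\kappa$ and all sufficiently small $\delta$.

### Step 2. Localization

For $0<s\le\delta$, put $V_j(s)=\Omega\cap\psi_j(B_s)$.

**Lemma 3.** *Given $0<r<1$ and $0<s<\delta$, there are $s'\in(0,s)$ and $J$ with the following property. If $j\ge J$ and $g:\mathbb B\to\Omega$ is holomorphic with $g(0)\in V_j(s')$, then $g(B_r)\subset V_j(s)$.*

*Proof.* Identify $\overline B_\delta$ with its image under $\psi_j$. By (2), $|Z|^2<2\ell_j$ on $\Omega\cap\overline B_\delta$. Put $A=2\delta^{-3/2}$, and define on this set
$$
h=\min(2\ell_j,\ \delta^2),\qquad v=\big(\max(|Z|^{1/2}-A\ell_j,\ 0)\big)^4 .
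$$
Then $0\le v\le|Z|^2\le h$.

At points of $\Omega$ with $|Z|=\delta$ we have $2\ell_j>\delta^2$ and $A\ell_j>\delta^{1/2}$. So $h=\delta^2$ and $v=0$ near such points. Extend $h$ and $v$ to the rest of $\Omega$ by these constants. Since $\ell_j$ is pluriharmonic and $|Z|^{1/2}$ is plurisubharmonic, $v$ and $-h$ are continuous plurisubharmonic functions on all of $\Omega$, with $0\le v\le h$.

For $\zeta\in B_r$, the mean value inequalities for $v\circ g$ and $h\circ g$ give
$$
v(g(\zeta))\le\frac1{\operatorname{vol}B_{1-r}}\int_{\zeta+B_{1-r}}v\circ g
\le\frac1{\operatorname{vol}B_{1-r}}\int_{\mathbb B}h\circ g
\le\frac{h(g(0))}{(1-r)^{2N}}. \tag{4}
$$

Decreasing $s$ only strengthens the lemma, so assume $3As\le\frac12\sqrt s$. Choose $s'\in(0,s)$ with $6s'<(1-r)^{2N}s^2/16$. Then choose $J$ so that $\varepsilon_j\le s'$ for $j\ge J$.

For such $j$ we have $h(g(0))\le6s'$, so (4) gives $v<s^2/16$ on $g(B_r)$. On $\Omega\cap\{|Z|=s\}$, however, $\ell_j\le3s$ and hence $v\ge s^2/16$. So the connected set $g(B_r)$ misses the sphere $\{|Z|=s\}$. Since it contains $g(0)$, it lies inside that sphere. ∎

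It follows that, for every compact $K\subset\Omega$ and every $s\in(0,\delta)$,
$$
\varphi_j(K)\subset V_j(s)\quad\text{for all large } j. \tag{5}
$$
Indeed, call a set $K$ *captured* if (5) holds for every $s$. The set $\{a\}$ is captured. If $\{x\}$ is captured and $x+B_{2R}\subset\Omega$, then $x+B_R$ is captured: apply Lemma 3 with $r=\frac12$ and $g(\zeta)=\varphi_j(x+2R\zeta)$. Following a finite chain of balls from $a$, we see that every point of $\Omega$ has a captured neighbourhood. Compactness gives (5).

### Step 3. Maps that almost fill the ball

By (2), $\ell_j>0$ on $\psi_j^{-1}(V_j(\delta))$. On this set $|\varepsilon_j+w|^2=\varepsilon_j\ell_j+|w|^2>0$, so we may use the Cayley transform
$$
T_j(z,w)=\frac{(\sqrt{\varepsilon_j}\,z,\ w)}{\varepsilon_j+w},\qquad
T_j^{-1}(\zeta',\zeta_N)=\frac{(\sqrt{\varepsilon_j}\,\zeta',\ \varepsilon_j\zeta_N)}{1-\zeta_N}.
$$
Define
$$
F_j=T_j\circ\psi_j^{-1}\circ\varphi_j\quad\text{on}\quad\Omega_j:=\varphi_j^{-1}(V_j(\delta)).
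$$
This map is holomorphic and injective, and $F_j(a)=0$.

On $\psi_j^{-1}(V_j(s))$, (2) gives $(1-\kappa s)|z|^2\le\ell_j$. Since
$$
|T_j|^2=\frac{\varepsilon_j|z|^2+|w|^2}{\varepsilon_j\ell_j+|w|^2},
$$
we get
$$
|F_j|^2\le(1-\kappa s)^{-1}\quad\text{on }\varphi_j^{-1}(V_j(s)). \tag{6}
$$

In the other direction, fix $r\in(0,1)$, and let $Z=T_j^{-1}(\zeta)$ with $|\zeta|\le r$. Then $z=O(\sqrt{\varepsilon_j})$ and $w=O(\varepsilon_j)$, uniformly in $\zeta$. So $Z\in B_\delta$ for large $j$, and $|w|^2+E_j(Z)=O(\varepsilon_j^{3/2})$. On the other hand,
$$
\ell_j(Z)-|z|^2=\varepsilon_j\frac{1-|\zeta|^2}{|1-\zeta_N|^2}\ge\frac{1-r^2}{4}\,\varepsilon_j .
$$
By (2), $\psi_j(Z)\in\Omega$ for large $j$. Thus
$$
\overline B_r\subset F_j(\Omega_j)\quad\text{for all large }j. \tag{7}
$$

### Step 4. Passing to the limit

By (5), (6) and Montel's theorem, a subsequence of $(F_j)$ converges locally uniformly on $\Omega$ to a holomorphic map $F$. Since $s$ in (6) is arbitrary, $|F|\le1$. As $F(a)=0$, the maximum principle gives $F(\Omega)\subset\mathbb B$.

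Let $G_j=F_j^{-1}$. Fix $r\in(0,1)$, and choose $s\in(0,\delta)$ with $1-\kappa s\ge r^2$. Fix one index $k$ for which both (7) and the conclusion of Lemma 3 hold with these $r$ and $s$.

For large $j$, the map $g(\zeta)=\varphi_k(G_j(r\zeta))$ sends $\mathbb B$ into $\Omega$, and $g(0)=\psi_k(0)$. Apply Lemma 3 and (6) with the index $k$. They show that $F_k\circ G_j$ is defined on $B_{r^2}$ and bounded there by $1/r$. It fixes $0$, so the Schwarz lemma gives $|F_k(G_j(\zeta))|\le|\zeta|/r^3$. Hence
$$
G_j(B_{r^4})\subset G_k(\overline B_r)\quad\text{for all large }j.
$$

The right side is a compact subset of $\Omega$ that does not depend on $j$. Since $r<1$ is arbitrary, Montel's theorem gives a further subsequence along which $G_j$ converges locally uniformly to a holomorphic map $G:\mathbb B\to\Omega$.

Each limit map takes its values in the open set on which the other sequence converges locally uniformly. We may therefore pass to the limit in $F_j\circ G_j=\mathrm{id}$ and $G_j\circ F_j=\mathrm{id}$. This gives $F\circ G=\mathrm{id}_{\mathbb B}$ and $G\circ F=\mathrm{id}_\Omega$. Theorem 2, and with it Theorem 1, is proved. ∎

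## 3. Levi corank one, and the role of uniformity

The companion statement [NSD, Theorem 1.2] concerns a smooth pseudoconvex domain and a point $\xi_0$ of type $2m$ and Levi corank at most one. Write $z^*=(z_2,\dots,z_n)$. The statement is formulated in coordinates of the form (1), with $m_1=m$, $m_2=\dots=m_n=1$ and
$$
\begin{aligned}
P&=P_1(z_1)+|z^*|^2+\sum_{k=2}^n\operatorname{Re}\big(R_k(z_1)z_k\big),\\
Q&=O\big(|w||Z|+|z^*|^2|z|+|z^*|^2|z_1|^{m+1}+|z_1|^{2m+1}\big).
\end{aligned} \tag{8}
$$
Here $P_1$ and $R_k$ are homogeneous polynomials in $z_1,\bar z_1$, of degrees $2m$ and $m$, without harmonic terms. It asserts that $\Omega$ is biholomorphic to $\mathbb B$ if (a) holds together with

- (b′) $d_j=o(|\alpha_{j1}|^{2m})$;
- (c′) $\Delta P_1(\alpha_{j1})\gtrsim|\alpha_{j1}|^{2m-2}$.

Theorem 2 gives this under one more hypothesis. That hypothesis is empty when $n=1$, so we recover the result in $\mathbb C^2$ [NSD, Corollary 1.3] in full.

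**Corollary 4.** *In this setting, assume* (a), (b′), (c′) *and $|\alpha_j^*|\lesssim|\alpha_{j1}|^m$. Then $\Omega$ is biholomorphic to $\mathbb B$.*

*Proof.* Semipositivity of the Levi form passes to the limit in (3), so $P$ is plurisubharmonic. Thus
$$
\Delta P_1+\sum_{k\ge2}\operatorname{Re}(z_k\Delta R_k)\ge0\quad\text{for all }z^*.
$$
This forces $\Delta R_k=0$, and hence $R_k=0$.

As in the deduction of Theorem 1, any cluster point $(z^0,w^0)$ of $(p_j)$ satisfies $\operatorname{Re}w^0+P(z^0)=0$ and $z^0\ne0$. The additional hypothesis and (c′) are invariant under $D_t$. The first gives $z_1^0\ne0$, and the second then gives $\Delta P_1(z_1^0)>0$. So $P=P_1+|z^*|^2$ has positive definite complex Hessian at $z^0$, and Theorem 2 applies. ∎

**Example 5.** Let
$$
\Omega=\{\operatorname{Re}w+|z_1-z_2^2|^4+|z_2|^2<0\}\subset\mathbb C^3 .
$$
This is the image of $E=\{\operatorname{Re}w+|z_1|^4+|z_2|^2<0\}$ under the shear $S(z_1,z_2,w)=(z_1+z_2^2,z_2,w)$. So $\Omega$ is smooth and pseudoconvex, and the origin has type $4$, multitype $(4,2,1)$ and Levi corank one.

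In the given coordinates,
$$
P=\sigma=|z_1|^4+|z_2|^2,\qquad Q=O(|z_1|^3|z_2|^2+|z_2|^8).
$$
The remainder is both $O(\sigma^{7/4})$ and $O(|z_2|^2|z|)$. Hence the origin is strongly $h$-extendible, and (8) holds.

For $s,\varepsilon>0$, the map
$$
\Phi(z_1,z_2,w)=\big(\varepsilon^{1/4}z_1,\ \varepsilon^{1/2}z_2+s,\ \varepsilon w-2s\varepsilon^{1/2}z_2-s^2\big)
$$
multiplies the defining function of $E$ by $\varepsilon$, so it is an automorphism of $E$. Take $s=1/j$, $\varepsilon=j^{-9}$, $\varphi_j=S\circ\Phi\circ S^{-1}$ and $a=(0,0,-1)$. Then
$$
\eta_j=\big(j^{-2},\ j^{-1},\ -j^{-2}-j^{-9}\big),\qquad d_j\le j^{-9}.
$$
We have $|\alpha_{j1}|^4=j^{-8}$, $|\alpha_{j2}|^2=j^{-2}$ and $\Delta P_1=16|z_1|^2$. So (a), (b), (b′) and (c′) all hold.

However, $\Omega$ is not biholomorphic to $\mathbb B$. The map
$$
(z_1,z_2,w)\longmapsto\Big(\frac{\sqrt2\,z_1}{\sqrt{1-w}},\ \frac{2z_2}{1-w},\ \frac{1+w}{1-w}\Big)
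$$
takes $E$ biholomorphically onto $E'=\{|z_1|^4+|z_2|^2+|w|^2<1\}$. Since the ball is homogeneous, a biholomorphism $E'\to\mathbb B$ could be chosen to fix $0$. By H. Cartan's theorem, a biholomorphism between bounded circular domains that fixes $0$ is linear [Ru, Theorem 2.1.3]. This is impossible, because the Levi form of $\partial E'$ degenerates at $(0,0,1)$.

The example has two consequences. First, condition (c) cannot simply be deleted from Theorem 1, a possibility raised in [NSD, Remark 1.1]. Second, [NSD, Theorem 1.2], as stated in the arXiv version for coordinates of the form (8), fails in $\mathbb C^3$. Some additional hypothesis, such as the one in Corollary 4, is needed.
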